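\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Pb}{\overline{\mathrm{P}}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\boldsymbol{\ell}}

\begin{document}

\title{A Bounded Coupling of Homopolymers with the Solvable Zero-Range Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a continuous homopolymer in $\R^3$ in an arbitrary
bounded attractive potential supported in a ball of radius $\eps$,
and compare it with the solvable zero-range polymer of Cranston,
Koralov, Molchanov and Vainberg. The parameter $\gamma$ of the
latter is chosen according to the potential and vanishes at the
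critical point.

The main result is that the two polymers can be coupled so that,
with probability one, they stay within distance
$C\eps\exp(4\eps\max(\gamma,0))$ of each other along their entire
length. The constant $C$ is absolute. In particular, the error does
not grow with the length, and its order $\eps$ is optimal. The whole
near-critical phase diagram of the solvable model is therefore valid
for all short-range attractive potentials, uniformly in the
potential.

The main technical tool is a trace inequality for the Brownian
bridge, which bounds the effect of pinning the path at the origin by
the $L^1$ norm of a gradient.
\end{abstract}

\section{Introduction}

A long polymer chain attracted to a small region of space passes
from an extended to a globular state as the temperature is lowered.
According to the physical theory (see \cite{LGK}), near the
transition the potential should be felt only through a single
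number. We prove a pathwise form of this principle, with an error
that does not depend on the length of the chain.

Let $\PP^x_T$ be the law of the Brownian motion in $\R^3$ on $[0,T]$
started at $x$, and let $B_\eps=\{y:|y|\le\eps\}$. By a potential of
range $\eps$ we mean a bounded measurable function $v\ge0$ that
vanishes outside $B_\eps$ and is not almost everywhere zero. The
polymer of length $T$ has the Gibbs distribution $\PP^x_{v,T}$, where
\begin{equation}\label{gibbs}
\frac{d\PP^x_{v,T}}{d\PP^x_T}(\omega)=\frac{1}{Z}
\exp\Big(\int_0^Tv(\omega(t))\,dt\Big),~~~\omega\in C([0,T],\R^3),
\end{equation}
and $Z$ is the partition function. The inverse temperature $\beta$ is
absorbed into $v$. When we need it, we write $\beta v$ instead of $v$.

For fixed $\beta$ and smooth $v$, the limits as $T\to\infty$ below,
at and above the critical value $\beta_{cr}$ were found by Cranston,
Koralov, Molchanov and Vainberg \cite{CKMV1}. In \cite{CKMV2} the
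same authors replaced $v$ by a point interaction at the origin (see
\cite{A}). This gives an explicit family of measures
$\Pb_{\gamma,T}$, $\gamma\in\R$, with the critical point $\gamma=0$.
Their main result describes this family when $\gamma=\gamma(T)$ and
$T\to\infty$:

(a) If $\gamma$ is bounded and $\gamma\sqrt T\to+\infty$, then on the
spatial scale $1/\gamma$ the bulk of the polymer converges to a
stationary Markov process.

(b) If $\gamma\sqrt T\to\varkappa\in[-\infty,+\infty)$, then
$\omega(tT)/\sqrt T$ converges to $\Pb_{\varkappa,1}$, which is
understood as the Wiener measure for $\varkappa=-\infty$.

They also obtained the zero-range measures, for fixed $T$, as weak
limits of (\ref{gibbs}) along specially tuned shrinking potentials.
Koralov and Pajor-Gyulai \cite{KP} proved the convergence in (b) for
$\PP^0_{\beta(T)v,T}$, where $v$ is a fixed smooth potential and
$(\beta(T)-\beta_{cr})\sqrt T$ has a finite limit. Koralov, Molchanov
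and Vainberg \cite{KMV} removed the relation between $\beta$ and $T$
for one observable, the mean square distance of the endpoint from the
origin. The paths of the zero-range process were studied in
\cite{FL}, \cite{Mi} and \cite{Na}. To our knowledge, the existing
comparisons between the two path measures are statements of weak
convergence, with no rate and no uniformity in the potential.

We associate a number $\gamma=\gamma(v)$ to each potential of range
$\eps$. We show that for every $x\in B_\eps$ and every $T$ there is a
coupling of $\omega\sim\PP^x_{v,T}$ and
$\overline\omega\sim\Pb_{\gamma,T}$ such that
\begin{equation}\label{main}
\sup_{0\le t\le T}|\omega(t)-\overline\omega(t)|\le
C\eps\,e^{4\eps\gamma_+}~~~\mbox{almost surely},
\end{equation}
where $\gamma_+=\max(\gamma,0)$. Here and below $C$ denotes an
absolute constant, which may change from line to line. No smoothness,
symmetry or tuning of $v$ is required. Thus (a) and (b) hold for
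genuine potentials, which may depend on $T$ in an arbitrary way, and
the rate in the theorem of \cite{KP} is $T^{-1/2}$, provided that the
parameter of the zero-range measure is matched exactly.

The order $\eps$ in (\ref{main}) cannot be improved. The exponential
factor is equal to one at and below the critical point. Above the
critical point it stays bounded as long as the size $1/\gamma$ of the
globule is not much smaller than the range of the potential. We do
not know whether it can be removed when $\eps\gamma\to+\infty$.

Let us outline the proof. Expanding the exponent in (\ref{gibbs})
represents the polymer as a chain of Brownian bridges joining points
of $B_\eps$. This representation, and the Markov chain formed by the
points, were used by Nakashima \cite{Na} for one particular
potential. In dimension three, the durations of the bridges depend on
the points only through the distances between consecutive ones. We
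show that the law of such a chain of bridges is a Lipschitz function
of the partial sums of these distances, in the sense of couplings with
bounded error. This rests on an analogue, for the Brownian bridge, of
the trace inequality of Meyers and Ziemer \cite{MZ}. The theorem then
reduces to a one-dimensional renewal estimate.

Section~\ref{s2} contains the definitions and the main theorem, and
Section~\ref{s3} its consequences for the phase diagram. The theorem
is proved in Section~\ref{s4}. The Lipschitz property and the trace
inequality are established in Sections~\ref{s5} and~\ref{s6}.

\section{Short-Range and Zero-Range Measures}\label{s2}

Let $g(t,x)=(2\pi t)^{-3/2}e^{-|x|^2/2t}$. For $\rho>0$, let
$h_\rho(t)=\rho(2\pi t^3)^{-1/2}e^{-\rho^2/2t}$ be the density of the
time at which the one-dimensional Brownian motion reaches the level
$\rho$, and let $h_0$ be the unit mass at zero. The Laplace transform
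of $h_\rho$ is $e^{-\rho\sqrt{2\lambda}}$, and we have
\begin{equation}\label{hid}
g(t,x)=\frac{h_{|x|}(t)}{2\pi|x|},~~~~
h_\rho*h_{\rho'}=h_{\rho+\rho'},~~~~
(th_\rho)*h_{\rho'}=\frac{\rho}{\rho+\rho'}\,t\,h_{\rho+\rho'}.
\end{equation}
The heat kernel of the point interaction, written in \cite{CKMV2} as
an inverse Laplace transform, is
\[
\overline p_\gamma(t,x,y)=g(t,x-y)+\frac{1}{2\pi|x||y|}
\int_0^\infty e^{\gamma\ell}h_{|x|+\ell+|y|}(t)\,d\ell .
\]
Put
\[
\overline q_\gamma(t,y)=\lim_{x\to0}|x|\,\overline p_\gamma(t,x,y)
=\frac1{2\pi|y|}\int_0^\infty e^{\gamma\ell}h_{\ell+|y|}(t)\,d\ell .
\]
The zero-range polymer $\Pb_{\gamma,T}$ (denoted by
$\Pb^0_{\gamma,T}$ in \cite{CKMV2}) is the measure on
$C([0,T],\R^3)$ under which, for $0<t_1<\dots<t_m=T$, the density of
$(\omega(t_1),\dots,\omega(t_m))$ is proportional to
\begin{equation}\label{fdd}
\overline q_\gamma(t_1,x_1)\prod_{j=2}^m
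\overline p_\gamma(t_j-t_{j-1},x_{j-1},x_j).
\end{equation}
The map $\omega\mapsto\sqrt a\,\omega(\cdot/a)$ takes $\Pb_{\gamma,T}$
to $\Pb_{\gamma/\sqrt a,\,aT}$. We refer to this as self-similarity.

The following standard fact (compare \cite{KMV}) selects the value of
$\gamma$.

\begin{lemma}\label{lgam}
For each potential $v$ there is a unique $\gamma=\gamma(v)\in\R$ such
that the equation
\begin{equation}\label{psi}
\psi(x)=\int_{\R^3}\frac{e^{-\gamma|x-y|}}{2\pi|x-y|}\,v(y)\psi(y)\,dy
\end{equation}
has a positive continuous solution.
\end{lemma}
\proof For $k\in\R$, the kernel $e^{-k|x-y|}/(2\pi|x-y|)$ is positive
and defines a symmetric Hilbert--Schmidt operator in $L^2(v\,dx)$. By
the Perron--Frobenius theorem, its norm $\mu(k)$ is a simple
eigenvalue, and it is the only eigenvalue with a positive
eigenfunction. The function $\mu$ is analytic, $\mu'<0$,
$\mu(-\infty)=\infty$ and $\mu(+\infty)=0$. Let $\gamma$ be the root
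of $\mu(\gamma)=1$. The right-hand side of (\ref{psi}) extends the
eigenfunction to a positive continuous function on $\R^3$. \qed
\\

Note that $\frac12\Delta\psi+v\psi=\frac{\gamma^2}2\psi$. If
$\gamma>0$, then $\gamma^2/2$ is the principal eigenvalue of
$\frac12\Delta+v$. If $\gamma=0$, the potential is critical, and if
$\gamma<0$, it is subcritical. Since $\gamma(\beta v)$ solves
$\beta\mu(\gamma)=1$, we have $\beta_{cr}=1/\mu(0)$, and first order
perturbation theory gives
\begin{equation}\label{slope}
\gamma(\beta v)=\frac{2\pi\int v\psi^2}{\beta_{cr}^2(\int v\psi)^2}\,
(\beta-\beta_{cr})+O((\beta-\beta_{cr})^2),
\end{equation}
where $\psi$ corresponds to the potential $\beta_{cr}v$.

Our main result is the following. Its proof occupies
Sections~\ref{s4}--\ref{s6}.

\begin{theorem}\label{tmain}
There is an absolute constant $C$ with the following property. Let
$v$ be a potential of range $\eps$, $\gamma=\gamma(v)$,
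$x\in B_\eps$ and $T>0$. Then there are processes $\omega$ and
$\overline\omega$ on one probability space, with distributions
$\PP^x_{v,T}$ and $\Pb_{\gamma,T}$, such that almost surely
\[
\sup_{0\le t\le T}|\omega(t)-\overline\omega(t)|\le
C\eps\,e^{4\eps\gamma_+}.
\]
\end{theorem}

\noindent{\bf Remark.} The order $\eps$ is optimal for every $T$ and
$\gamma$, even for one-dimensional distributions. Let $|x|=\eps/2$,
and let $v$ be a multiple of the indicator of the ball of radius
$\eps/2$ centered at $x$. The multiple can be chosen to produce any
value of $\gamma(v)$. By symmetry $\E\omega(t)=x$, while all the
measures $\Pb_{\gamma',T}$ are centered. Hence
$\E|\omega(t)-\overline\omega(t)|\ge\eps/2$ for each $t$, each
$\gamma'$ and each coupling.

\section{Distribution Above, Near and Below the Critical Point}\label{s3}

In this section the potential $v$, its range $\eps$ and the point
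$x\in B_\eps$ may depend on $T$ in an arbitrary way, and
$\gamma=\gamma(v)$. Let $\psi_1(y)=e^{-|y|}/(\sqrt{2\pi}|y|)$.

\begin{theorem}\label{tabove}
Suppose that $\gamma>0$ and $\eps\gamma\to0$, and let $S=S(T)$ be
such that $\gamma^2S\to+\infty$ and $\gamma^2(T-S)\to+\infty$. Then,
for each $s>0$, the process $\gamma\,\omega(S+t/\gamma^2)$,
$0\le t\le s$, under $\PP^x_{v,T}$ converges weakly in
$C([0,s],\R^3)$ to the stationary Markov process with the invariant
density $\psi_1^2$ and the transition density
$e^{-t/2}\,\overline p_1(t,y,z)\psi_1(z)/\psi_1(y)$.
\end{theorem}
\proof For $\Pb_{\gamma,T}$ in place of $\PP^x_{v,T}$, self-similarity
reduces the statement to the case $\gamma=1$, which is contained in
Theorem~3.3 of \cite{CKMV2}. By Theorem~\ref{tmain}, the two rescaled
processes can be coupled within distance
$C\eps\gamma e^{4\eps\gamma}\to0$. \qed

\begin{theorem}\label{tnear}
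The process $\omega(tT)/\sqrt T$, $0\le t\le1$, under $\PP^x_{v,T}$
can be coupled with a process distributed as $\Pb_{\gamma\sqrt T,1}$
within uniform distance $C\eps e^{4\eps\gamma_+}/\sqrt T$. If
$\eps/\sqrt T\to0$ and $\gamma\sqrt T\to\varkappa$, then it converges
weakly to $\Pb_{\varkappa,1}$ when $\varkappa\in\R$, and to the
Brownian motion when $\varkappa=-\infty$.
\end{theorem}
\proof The first statement is Theorem~\ref{tmain} combined with
self-similarity. Under the assumptions of the second one,
$\eps\gamma_+\to0$, so the error tends to zero. The measures
$\Pb_{\gamma\sqrt T,1}$ converge to the stated limits by Theorem~4.1
of \cite{CKMV2}. \qed
\\

\noindent{\bf Remark.} Take the potential $\beta v$ with $v$ and $x$
fixed and $\beta$ bounded. The error in Theorem~\ref{tmain} is then
bounded uniformly in $\beta$ and $T$. By (\ref{slope}),
Theorems~\ref{tabove} and~\ref{tnear} apply however slowly or quickly
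$\beta(T)$ approaches $\beta_{cr}$. The case of finite $\varkappa$
contains the theorem of \cite{KP}, with the same constant. The radius
$(\E|\omega(T)|^2)^{1/2}$ studied in \cite{KMV} differs from its
zero-range counterpart by $O(1)$.

\section{Proof of Theorem~\ref{tmain}}\label{s4}

Fix $0<t_1<\dots<t_m=T$, and give $\R^{3m}$ the norm $\max_j|x_j|$.
For two measures on paths, let $W(\mu,\nu)$ be the smallest $K$ for
which their marginals at these times can be coupled within distance
$K$ almost surely. By Strassen's theorem \cite{S}, $W(\mu,\nu)\le K$
if and only if the marginals satisfy $\mu(A)\le\nu(A^K)$ for all
closed sets $A$, where $A^K$ is the closed $K$-neighborhood of $A$.
Thus $W$ satisfies the triangle inequality, and a bound $W\le K$ is
preserved under mixtures and under weak limits of the marginals. It
is enough to prove that
\begin{equation}\label{goal}
W(\PP^x_{v,T},\Pb_{\gamma,T})\le C\eps e^{4\eps\gamma_+}.
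\end{equation}
Indeed, the set of couplings of two given measures on
$C([0,T],\R^3)$ is compact, so we can pass to the limit along finite
sets of times that increase to a dense set.

We shall write both polymers as mixtures of the following measures.
Let $\bl=(\ell_0,\dots,\ell_n)$ with
$0=\ell_0\le\ell_1\le\dots\le\ell_{n-1}<\ell_n$, let
$\rho_i=\ell_i-\ell_{i-1}$, and let $e$ be a unit vector. Choose the
pinning times $0=s_0\le s_1\le\dots\le s_n=T$ with the distribution
\begin{equation}\label{marks}
\frac1{h_{\ell_n}(T)}\prod_{i=1}^nh_{\rho_i}(u_i)\,ds_1\dots ds_{n-1},
~~~~u_i=s_i-s_{i-1}.
\end{equation}
Put $\omega(s_i)=0$ for $i<n$ and $\omega(T)=\rho_ne$, and join these
values by independent Brownian bridges. The law of the resulting path
is denoted by $\Q_{\bl,e}$. It does not change if an entry of $\bl$
other than the last one is repeated. The next lemma is proved in
Section~\ref{s5}.

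\begin{lemma}\label{llip}
If $\bl$ and $\bl'$ have the same number of entries, then
\[
W(\Q_{\bl,e},\Q_{\bl',e})\le C\max_i|\ell_i-\ell'_i|.
\]
\end{lemma}

We also need an elementary fact about measures on the half-line.

\begin{lemma}\label{llc}
Let $w$ be a positive integrable log-concave function on
$[0,\infty)$. Let $U$ be a measure such that
$\big|U(J)-|J|\big|\le b$ for all bounded intervals
$J\subset[0,\infty)$. Then the probability measures proportional to
$w(L)U(dL)$ and $w(L)\,dL$ can be coupled within distance $2b$.
\end{lemma}
\proof Let $X$ and $Y$ be independent, with these two distributions.
Then
\[
\PP(X>a+2b)-\PP(Y>a)=\PP(X>a+2b,\,Y\le a)-\PP(X\le a+2b,\,Y>a).
\]
Given $X+Y=z$, the law of $X$ is proportional to $w(L)w(z-L)U(dL)$ on
$[0,z]$. The function $w(L)w(z-L)$ is log-concave and symmetric about
$z/2$. Hence this law is a mixture of restrictions of $U$ to intervals
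with endpoints $\alpha$ and $z-\alpha$. Let $M=\max(a+2b,z-a)$. The
first event on the right is contained in $\{X\ge M\}$, and the second
contains $\{X<z+2b-M\}$. If the first event meets such an interval,
its $U$-measure there is at most $z-\alpha-M+b$. The second one then
contains $(\alpha,z+2b-M)$, whose measure is at least $z-\alpha-M+b$.
Therefore $\PP(X>a+2b)\le\PP(Y>a)$. By the symmetric argument,
$\PP(X<a-2b)\le\PP(Y<a)$. It remains to use the quantile coupling. \qed
\\

\noindent{\it Proof of Theorem~\ref{tmain}.} Let
\[
G(L)=\int_0^\infty2r\,h_{L+r}(T)\,dr
=\frac{2}{\sqrt{2\pi T}}\int_L^\infty e^{-y^2/2T}dy,~~~~
w(L)=e^{\gamma L}G(L).
\]
Both functions are log-concave. Let $\pi_L$ be the probability
distribution with the density $2rh_{L+r}(T)/G(L)$, $r>0$.
\\

\noindent{\it Step 1. The polymer in the potential $v$.} Expand the
exponent in (\ref{gibbs}) in a series. The term of order $N\ge0$ is an
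integral over the times $s_1<\dots<s_N$ and the points
$a_i=\omega(s_i)\in B_\eps$. Put $a_0=x$, $\rho_i=|a_i-a_{i-1}|$,
$L=\rho_1+\dots+\rho_N$ and $\omega(T)-a_N=re$, where $|e|=1$. By
(\ref{hid}), the weight of these variables is
\[
\prod_{i=1}^N\frac{v(a_i)\,da_i}{2\pi\rho_i}\,h_{\rho_i}(u_i)\,ds_i\;
\cdot\;2r\,h_r(T-s_N)\,dr\,de,
\]
where $de$ is the uniform probability measure on the sphere. Given all
these variables, the path consists of independent bridges. Subtract
from it the piecewise linear function that equals $a_i$ at $s_i$ and
$a_N$ at $T$. This moves the path by at most $\eps$. Integrating over
the times, we see that $\PP^x_{v,T}$ is within $W$-distance $\eps$ of
a mixture of the measures $\Q_{\bl,e}$ with
\begin{equation}\label{l1}
\bl=(0,\rho_1,\rho_1+\rho_2,\dots,L,L+r),~~~~\rho_i\le2\eps .
\end{equation}
In this mixture, given $N$ and $a_1,\dots,a_N$, the pair $(r,e)$ has
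the distribution $\pi_L(dr)\,de$. The law of $L$ is proportional to
$G(L)\mathfrak m(dL)$, where $\mathfrak m$ is the image of the measure
$\sum_N\prod_{i\le N}v(a_i)\,da_i/(2\pi\rho_i)$ under $L$.
\\

\noindent{\it Step 2. The zero-range polymer.} For $\delta>0$, let
$\PP^\delta$ be the mixture of the measures $\Q_{\bl',e}$ with
\begin{equation}\label{l2}
\bl'=(0,\delta,2\delta,\dots,L',L'+r'),
\end{equation}
where $L'=N\delta$ has probability proportional to $w(N\delta)$,
$N\ge0$, and $(r',e)$ has the conditional distribution
$\pi_{L'}(dr')\,de$. We claim that the marginals of $\PP^\delta$ at
$t_1,\dots,t_m$ converge to those of $\Pb_{\gamma,T}$ as
$\delta\downarrow0$.

Normalize $\PP^\delta$ to have the mass $\delta\sum_Nw(N\delta)$,
which tends to $\int w$. The pinning times and the endpoint then have
the weight
$\delta\prod_{i\le N}(e^{\gamma\delta}h_\delta(u_i))\,g(T-s_N,\omega(T))$.
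For those intervals $[s_{i-1},s_i]$, $i\le N$, that contain one of the
times $t_j$, use the bound
\[
e^{\gamma\delta}h_\delta(u_i)\le e^{|\gamma|\delta}\,2\pi\delta\,g(u_i,0).
\]
The product of $g(u_i,0)$ and the density of the bridge is a product
of heat kernels, so the integrals over the pinning times become
convolutions. An interval $(t_{j-1},t_j)$, $j\ge2$, without pinning
times contributes $g(t_j-t_{j-1},x_j-x_{j-1})$. If it has $i+1$
pinning times, then, up to the factor $e^{|\gamma|\delta}$, it
contributes
\[
2\pi\delta e^{\gamma i\delta}\,g(\cdot,x_{j-1})*h_{i\delta}*g(\cdot,x_j)
=\frac{\delta e^{\gamma i\delta}\,h_{|x_{j-1}|+i\delta+|x_j|}}
{2\pi|x_{j-1}||x_j|},
\]
evaluated at $t_j-t_{j-1}$. The interval $(0,t_1)$ with $i$ pinning
times contributes
$\delta e^{\gamma i\delta}h_{i\delta+|x_1|}(t_1)/(2\pi|x_1|)$.

Thus the density of the marginal is at most $e^{m|\gamma|\delta}$
times the expression (\ref{fdd}), with the integrals in $\ell$
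replaced by Riemann sums. These sums are bounded by a constant times
$\exp(-(|x_{j-1}|^2+|x_j|^2)/4T)$, with $x_0=0$. By dominated
convergence, the majorant converges in $L^1$ to (\ref{fdd}). By the
semigroup property, the integral of (\ref{fdd}) is
$\int\overline q_\gamma(T,y)\,dy=\int w$. Since the total masses have
the same limit, the density itself converges to (\ref{fdd}) in $L^1$,
which proves the claim.
\\

\noindent{\it Step 3. The law of $L$.} Let us show that the law of $L$
in Step~1 can be coupled with the law proportional to $w(L)\,dL$
within distance $C\eps e^{4\eps\gamma_+}$. Normalize $\psi$ so that
$\sigma(dy)=v(y)\psi(y)\,dy$ is a probability measure, and put
$\varphi=1/(2\pi\psi)$. By (\ref{psi}),
\[
\Pi(a,dy)=\varphi(a)\,\frac{e^{-\gamma|a-y|}}{|a-y|}\,\sigma(dy)
\]
is a Markov kernel on $B_\eps$. Let $a_0=x,a_1,a_2,\dots$ be the
corresponding chain, and let $L_N=\sum_{i\le N}|a_i-a_{i-1}|$.
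Multiplying the transition kernels, we get
\[
\mathfrak m(dL)=2\pi\psi(x)\,e^{\gamma L}\,U(dL),~~~~
U(J)=\sum_{N\ge0}\E\big(\varphi(a_N);\,L_N\in J\big).
\]
Hence the law of $L$ is proportional to $w(L)U(dL)$.

Put $M=e^{2\eps|\gamma|}$. The mean step
$\overline\rho(a)=\int|a-y|\,\Pi(a,dy)$ lies between $\varphi(a)/M$
and $M\varphi(a)$, and so it is bounded away from zero on $B_\eps$.
For $L\ge0$, let $\nu=\min\{N:L_N>L\}$. By Wald's identity,
$\E\nu<\infty$ and
$\E\sum_{N<\nu}\overline\rho(a_N)=\E L_\nu\in[L,L+2\eps]$. Therefore,
for all bounded intervals $J\subset[0,\infty)$,
\begin{equation}\label{rough}
M^{-1}(|J|-2\eps)\le U(J)\le M(|J|+2\eps).
\end{equation}

To get an additive error, we split the kernel as in \cite{Nu}. We have
$\Pi(a,dy)\ge\vartheta(a)\sigma(dy)$, where
$\vartheta=\varphi/(2\eps M)$ is bounded away from zero. The kernel
$\Pi'=\Pi-\vartheta\otimes\sigma$ satisfies $\Pi'1=1-\vartheta$, and
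so $\sum_{n\ge0}(\Pi')^n\vartheta=1$. Hence the function
$\Theta=\sum_{n\ge0}(\Pi')^n\overline\rho$ takes values in
$(0,2\eps M^2]$, and
\[
\Theta-\Pi\Theta=\overline\rho-c\varphi,~~~~
c=\frac1{2\eps M}\int\Theta\,d\sigma>0.
\]
This means that $L_N+\Theta(a_N)-c\sum_{i<N}\varphi(a_i)$ is a
martingale with bounded increments. Stopping it at $\nu$ gives
$cU([0,L])=\E L_\nu+\E\Theta(a_\nu)-\Theta(x)$. Thus
$\big|cU(J)-|J|\big|\le8\eps M^2$ for all bounded intervals. If
$\eps\gamma\ge-1$, the desired coupling follows from Lemma~\ref{llc}.

Suppose that $\eps\gamma<-1$. We have $w(a+b)\le e^{\gamma b}w(a)$ for
$a,b\ge0$. Both $U$ and the Lebesgue measure satisfy (\ref{rough}).
For either of them, the integral of $w$ over $(a,\infty)$ or
$[a,\infty)$ therefore lies between $\eps M^{-1}w(a+3\eps)$ and
$5\eps Mw(a)$. So the tails $\mathcal T_1,\mathcal T_2$ of the two
laws satisfy
\[
\frac{w(a+3\eps)}{5M^2w(0)}\le\mathcal T_i(a)\le
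\frac{5M^2w(a)}{w(3\eps)},~~~a\ge0.
\]
By log-concavity, $w(a+18\eps)/w(3\eps)\le w(a+15\eps)/w(0)$. Hence
\[
\mathcal T_i(a+18\eps)\le25M^4e^{12\eps\gamma}\,\mathcal T_j(a)
\le\mathcal T_j(a),~~~i,j\in\{1,2\},
\]
and the quantile coupling has an error of at most $18\eps$.
\\

\noindent{\it Step 4. Conclusion.} By Step~3 and Lemma~\ref{llc},
applied to $\delta$ times the counting measure on
$\{0,\delta,2\delta,\dots\}$, the variables $L$ and $L'$ of Steps~1
and~2 can be coupled so that
$|L-L'|\le K:=C\eps e^{4\eps\gamma_+}+2\delta$.

Since $h_\rho(T)$ is log-concave in $\rho$, the law $\pi_L$ decreases
with $L$ in the likelihood ratio order. The law of $L+r$ under $\pi_L$
has a density proportional to $(y-L)_+h_y(T)$, and it increases with
$L$ in the same order. So the quantile coupling of $r$ and $r'$ gives
$|(L+r)-(L'+r')|\le|L-L'|$. We use the same $e$ in both mixtures.

Finally, for $\theta\ge0$, consider the largest entry of (\ref{l1})
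that does not exceed $\min(\theta,L)$ and the largest entry of
(\ref{l2}) that does not exceed $\min(\theta,L')$. They differ by at
most $K+2\eps+\delta$. Listing these pairs in order, we pad $\bl$ and
$\bl'$ by repetitions to vectors of equal length with
$\max_i|\ell_i-\ell_i'|\le K+2\eps+\delta$. By Lemma~\ref{llip},
\[
W(\PP^x_{v,T},\PP^\delta)\le\eps+C(K+2\eps+\delta).
\]
Letting $\delta\downarrow0$, we obtain (\ref{goal}). \qed

\section{Proof of Lemma~\ref{llip}. Moving the Pinning Times}\label{s5}

By a test function we mean $F(\omega)=f(\omega(t_1),\dots,\omega(t_m))$,
where $f\in C^1$ is bounded and has a bounded gradient. For an interval
$I$ with the interior $I^\circ$, put
\[
D_I=\sum_{j:\,t_j\in I^\circ}|\nabla_jf|,~~~~D=\sum_{j=1}^m|\nabla_jf|,
\]
where the gradients are evaluated at $(\omega(t_1),\dots,\omega(t_m))$.
The following trace inequality is proved in Section~\ref{s6}.

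\begin{lemma}\label{ltrace}
Consider a Brownian bridge in $\R^3$ on an interval $I$, with arbitrary
endpoints. Let $k(s)$ be the density of $\omega(s)$ at the origin, and
let $\E_s$ be the expectation given $\omega(s)=0$. Then, for every test
function,
\[
\int_Ik(s)\,|\E_sF-\E F|\,ds\le C\,\E D_I .
\]
\end{lemma}

The right-hand side is additive over disjoint intervals, and so we can
modify all the bridges of a chain at once. The weights used below were
suggested by Bertoin's fragmentation of the Brownian excursion by a
linear drift \cite{B}.
\\

\noindent{\it Proof of Lemma~\ref{llip}.} Let $\bl$ move at constant
speed along the segment joining the two given vectors, with the
parameter $\theta\in[0,1]$. Write $\Q_\theta$ for the measure and for
the expectation, use a dot for $d/d\theta$, and put
$M=\max_i|\dot\ell_i|$. Discarding common repetitions, we may assume
that all $\rho_i>0$ for $0<\theta<1$. The marginals of $\Q_\theta$ are
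weakly continuous on $[0,1]$. Indeed, the mean of $u_i$ is
$T\rho_i/\ell_n$ by (\ref{hid}), so it vanishes together with $\rho_i$,
and the joint density of the remaining pinning times is continuous in
$\bl$. We shall prove that
\begin{equation}\label{speed}
\Big|\frac d{d\theta}\Q_\theta(F)\Big|\le K\,\Q_\theta(D),~~~~K=CM,~~
0<\theta<1.
\end{equation}

This suffices. Let $A$ be closed, and let $R$ be a mollification of the
distance to $A$, so that $\sum_j|\nabla_jR|\le1$. For a smooth
nonincreasing function $\phi$ that is constant near $\pm\infty$,
(\ref{speed}) shows that $\Q_\theta(\phi(R-K\theta))$ has a nonnegative
derivative. Approximating the indicator of $(-\infty,0]$ by $\phi$, we
get $\Q_0(A)\le\Q_1(A^K)$.

Let $\xi_i=\partial_{\rho_i}\ln h_{\rho_i}(u_i)=1/\rho_i-\rho_i/u_i$.
The logarithmic derivative of (\ref{marks}) in $\theta$ is
\[
\Xi=\sum_{i=1}^n\dot\rho_i\xi_i-\dot\ell_n
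\Big(\frac1{\ell_n}-\frac{\ell_n}T\Big).
\]
The motion of the endpoint $\rho_ne$ shifts the last bridge by a linear
function, which contributes at most $2M\Q_\theta(D)$ to the derivative.
So we need to prove that $|\Q_\theta(F\Xi)|\le CM\Q_\theta(D)$.

Fix $1\le i<n$ and all the pinning times except $s_i$. Write
$a=s_{i-1}$, $b=s_{i+1}$, $\rho=\rho_i$ and $\rho'=\rho_{i+1}$. Let
$\Phi(s)$ be the conditional expectation of $F$ given $s_i=s$. Let
$\Phi(s,s')$ be the same expectation when the path is pinned at the
origin at both $s$ and $s'$. Put
\[
\alpha_i=\frac{\ell_i}{\ell_n},~~~~
c(s,s')=\dot\ell_i-\frac{\dot\ell_n}T\big((1-\alpha_i)s+\alpha_is'\big),
\]
so that $|c|\le2M$. For $\delta>0$, consider
\[
\mathcal I_\delta=\iint_{a<s<s'<b}h_\rho(s-a)\,h_\delta(s'-s)\,
h_{\rho'}(b-s')\,c(s,s')\,\big(\Phi(s')-\Phi(s)\big)\,ds\,ds'.
\]

We first estimate $\mathcal I_\delta$, writing the difference as
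$(\Phi(s')-\Phi(s,s'))+(\Phi(s,s')-\Phi(s))$. For fixed $s$, the second
term is the effect of pinning the bridge on $[s,b]$ at the time $s'$.
This bridge goes from $0$ to $y$, where $y=0$, or $y=\rho'e$ if
$i=n-1$. In both cases
\[
\frac{h_\delta(s'-s)\,h_{\rho'}(b-s')}{h_{\rho'}(b-s)}\le
2\pi\delta\,\frac{g(s'-s,0)\,g(b-s',y)}{g(b-s,y)}=2\pi\delta\,k(s').
\]
So Lemma~\ref{ltrace} applies, conditionally on the path outside
$[s,b]$. The first term is treated in the same way, with $s'$ fixed and
the bridge on $[a,s']$. We obtain
\begin{equation}\label{idel}
|\mathcal I_\delta|\le CM\delta\int_a^bh_\rho(s-a)\,h_{\rho'}(b-s)\,
\E\big(D_{[a,b]}\,\big|\,s_i=s\big)\,ds.
\end{equation}

Next we compute $\mathcal I_\delta$. Integrate over $s$ in the term
with $\Phi(s')$, and over $s'$ in the term with $\Phi(s)$. Since $c$ is
affine, (\ref{hid}) gives
\begin{align*}
\mathcal I_\delta={}&\int_a^bh_{\rho+\delta}(s-a)\,h_{\rho'}(b-s)
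\Big(c(s,s)+\frac{\dot\ell_n}T\,
\frac{(1-\alpha_i)\,\delta\,(s-a)}{\rho+\delta}\Big)\Phi(s)\,ds\\
&-\int_a^bh_\rho(s-a)\,h_{\rho'+\delta}(b-s)
\Big(c(s,s)-\frac{\dot\ell_n}T\,
\frac{\alpha_i\,\delta\,(b-s)}{\rho'+\delta}\Big)\Phi(s)\,ds.
\end{align*}
Divide by $\delta$, let $\delta\downarrow0$, and integrate over the
other pinning times. By (\ref{idel}),
\begin{equation}\label{exch}
|\Q_\theta(F\Xi_i)|\le CM\,\Q_\theta(D_{[s_{i-1},s_{i+1}]}),
\end{equation}
where
\[
\Xi_i=c_i(\xi_i-\xi_{i+1})+\frac{\dot\ell_n}T
\Big((1-\alpha_i)\frac{u_i}{\rho_i}+\alpha_i\frac{u_{i+1}}{\rho_{i+1}}\Big),
~~~~c_i=\dot\ell_i-\frac{\dot\ell_ns_i}T.
\]
Note that $c_0=c_n=0$, $\alpha_0=0$ and $\alpha_n=1$. Summation by parts
yields
\[
\sum_{i=1}^{n-1}\Xi_i=\sum_{i=1}^n\Big(\dot\rho_i-\frac{\dot\ell_nu_i}T\Big)\xi_i
+\frac{\dot\ell_n}T\sum_{i=1}^n\Big(1-\frac{\rho_i}{\ell_n}\Big)
\frac{u_i}{\rho_i}=\Xi,
\]
because $u_i\xi_i=u_i/\rho_i-\rho_i$, $\sum\rho_i=\ell_n$ and
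$\sum u_i=T$. Each $t_j$ lies inside at most two of the intervals
$[s_{i-1},s_{i+1}]$. Summing (\ref{exch}), we get (\ref{speed}). \qed

\section{Proof of Lemma~\ref{ltrace}. The Trace Inequality}\label{s6}

Consider the bridge on $I_0=[0,t]$ from $x$ to $y$. We follow the idea
of the Euclidean boxing inequality (\cite{Gu}, \cite{MZ}): a level set
of $F$ is covered by the largest boxes in which its density is not
small. Here a box consists of the paths that agree outside an interval
of time. The intervals are taken from a random grid, a device familiar
from \cite{NTV}.

For $I\subset I_0$, let $\G_I$ be the $\sigma$-algebra generated by the
path outside $I^\circ$. Conditional expectations given $\G_I$ are
understood as integrals over a new bridge on $I$, so they are defined
for every $\omega$. Let $F\ge0$ be a test function. For $\lambda>0$,
let $\chi$ be the indicator of $\{F>\lambda\}$, and put
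\[
p_I=\E(\chi\,|\,\G_I),~~~~V_I=p_I(1-p_I),~~~~V_\emptyset=0,
\]
\begin{equation}\label{Psi}
\Psi_I=\int_0^{|I|}\!\!\int_\R\Big(\frac u{|I|}\Big)^{1/4}\,
\E\big(V_{I\cap[s,s+u]}\,\big|\,\G_I\big)\,\frac{ds\,du}{u^{5/2}}.
\end{equation}
All these quantities are functions of $(\omega,\lambda)$. We denote by
$c$ a point distributed uniformly in the middle third of $I$,
independently of $\omega$, and by $I',I''$ the two parts into which it
cuts $I$. The expectations in (c) and (d) below include averaging over
$c$.

\begin{lemma}\label{lpsi}
There is an absolute constant $\eta\in(0,1)$ such that the following
statements hold.

(a) If $\zeta(\omega,\lambda)\ge0$ is bounded, jointly measurable, and
depends on $\omega$ only through the path outside $I^\circ$, then
\[
\int_0^\infty\E(\zeta\Psi_I)\,d\lambda\le
4\,\E\big(\zeta(\omega,F(\omega))\,D_I\big).
\]

(b) If $p_I\le\eta$, then $\Psi_I\ge10^6\,p_I|I|^{-1/2}$.

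(c) $\E\big(\chi/|\omega(c)|\;\big|\,\G_I\big)\le C(p_I|I|^{-1/2}+\Psi_I)$.

(d) If $p_I\le\eta$, then
$\Psi_I\le0.95\,\E(\Psi_{I'}+\Psi_{I''}\,|\,\G_I)$.
\end{lemma}
\proof (a) We use the rotation argument from \cite{P}. Let
$J\subset I$, and fix the path outside $J$. On $J$ the path is a linear
function plus a centered bridge $X$, and we regard $F$ as a function of
$X$. Let $X'$ be an independent copy of $X$, and let
$X_\theta=X\cos\theta+X'\sin\theta$. Then $2V_J$ is the probability
that $\lambda$ separates $F(X)$ from $F(X')$, and
\[
\Big|\int_{F(X)}^{F(X')}\zeta(\lambda)\,d\lambda\Big|\le\int_0^{\pi/2}
\zeta(F(X_\theta))\,\Big|\frac d{d\theta}F(X_\theta)\Big|\,d\theta.
\]
The pair $(X_\theta,dX_\theta/d\theta)$ is distributed as $(X,X')$, and
each coordinate of $X'(t_j)$ has variance at most $|J|/4$. Therefore
\begin{equation}\label{cheeger}
\int_0^\infty\E(\zeta V_J)\,d\lambda\le
|J|^{1/2}\,\E\big(\zeta(\omega,F(\omega))\,D_J\big).
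\end{equation}
It remains to substitute this into (\ref{Psi}) and to use
$\int D_{I\cap[s,s+u]}\,ds=uD_I$.

In the rest of the proof everything is conditional on $\G_I$, and
$p=p_I$. By scaling, we may assume that $|I|=1$.

(b) For $0<u<1$ and $\alpha\in\R$, the points of $\alpha+u\mathbb Z$
cut $I$ into intervals. Let $S_\alpha$ be the sum of $\E V_J$ over these
intervals, so that
$\int_\R\E V_{I\cap[s,s+u]}\,ds=\int_0^uS_\alpha\,d\alpha$. Let
$Z_\alpha$ be the vector of the values of $\omega$ at the cut points in
$I^\circ$, and let $\chi_\alpha=\E(\chi\,|\,Z_\alpha)$. Given $Z_\alpha$,
the pieces of the path are independent. So the Efron--Stein inequality
\cite{ES} gives
$p-\E\chi_\alpha^2=\E(\chi-\chi_\alpha)^2\le S_\alpha$.

Put $\alpha'=\alpha+u/2$. The Gaussian vector $(Z_\alpha,Z_{\alpha'})$
is nondegenerate. Hence the largest canonical correlation
$\varrho=\varrho(\alpha,u)$ between its two parts is less than one, and
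it does not depend on the endpoints of the bridge. Nelson's
hypercontractive inequality \cite{Ne}, in its two-function form, gives
\[
\E\chi_\alpha\chi_{\alpha'}\le
\|\chi_\alpha\|_{1+\varrho}\|\chi_{\alpha'}\|_{1+\varrho}\le
p^{1+\kappa},~~~~\kappa=\frac{1-\varrho}{1+\varrho}>0.
\]
Thus
\[
2p-S_\alpha-S_{\alpha'}-2p^{1+\kappa}\le\E(\chi_\alpha-\chi_{\alpha'})^2
\le2(S_\alpha+S_{\alpha'}).
\]
So $S_\alpha+S_{\alpha'}\ge\frac23p(1-p^\kappa)$, and
\[
\Psi_I\ge\frac p3\int_0^1u^{-9/4}\int_0^u
\big(1-p^{\kappa(\alpha,u)}\big)\,d\alpha\,du .
\]
As $p\downarrow0$, the double integral increases to
$\int_0^1u^{-5/4}du=\infty$. This determines $\eta$.

(c) Fix $c$ and $u\in[1/3,2/3]$. Let $J_j\subset I$ be the interval of
length $2^{-j}u$ centered at $c$, and let
$Y_j=\E(1/|\omega(c)|\;|\,\G_{J_j})$, $j\ge0$. Then
$0\le Y_j\le C|J_j|^{-1/2}$, and the martingale $Y_j$ converges to
$1/|\omega(c)|$ in $L^1$. Since
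$\E\chi Y_j=\E p_{J_j}Y_{j+1}$ and $\E(\chi-p_J)_+=\E V_J$,
\[
\E\frac\chi{|\omega(c)|}=\E\chi Y_0+\sum_{j\ge0}\E(\chi-p_{J_j})Y_{j+1}
\le Cp+C\sum_{j\ge0}|J_j|^{-1/2}\,\E V_{J_j}.
\]
Average over $c$, and over $u$ with the density $1/(u\ln2)$. The last
sum is then at most
$C\int_0^1\int_\R u^{-3/2}\,\E V_{I\cap[s,s+u]}\,ds\,du\le C\Psi_I$.

(d) Since $\E V_J\le p$, the part of (\ref{Psi}) with $u>0.01$ is at
most $\frac{4000}3p$. By (b), this is less than or equal to
$0.01\Psi_I$. If $u\le0.01$, then the interval $I\cap[s,s+u]$ contains
$c$ with probability at most $0.03$. If it does not contain $c$, it
appears in $\Psi_{I'}$ or $\Psi_{I''}$ with a weight that is at least
$(3/2)^{1/4}$ times larger. Hence
\[
\E(\Psi_{I'}+\Psi_{I''})\ge(3/2)^{1/4}\cdot0.97\cdot0.99\,\Psi_I
\ge\Psi_I/0.95. \qed
\]

We can now prove the trace inequality away from the ends of the
interval.

\begin{lemma}\label{lcore}
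For every test function,
\[
\int_{t/3}^{2t/3}k(s)\,|\E_sF-\E F|\,ds\le C\,\E D_{I_0}.
\]
\end{lemma}
\proof We shall show that, for $F\ge0$,
\begin{equation}\label{core}
\int_{t/3}^{2t/3}k(s)\,\E_sF\,ds\le C\big(\E D_{I_0}+t^{-1/2}\,\E F\big).
\end{equation}
Formula (\ref{cheeger}) with $\zeta=1$ implies that
$\E|F-\E F|\le2\sqrt t\,\E D_{I_0}$. So the lemma follows by applying
(\ref{core}) to $((F-\E F)^2+\delta)^{1/2}$ and letting
$\delta\downarrow0$.

Construct a random binary tree of intervals, independent of $\omega$.
Its root, of generation zero, is $I_0$, and each interval $I$ is cut in
two at an independent uniform point $c_I$ of its middle third. Given
$(\omega,\lambda)$, call all the intervals of generations $0,1,2$ {\it
active}. An interval of a later generation whose parent is active is
called {\it active} if $p_I\le\eta$, and {\it final} otherwise. Whether
$I$ is active or final is determined by $\lambda$, the earlier cuts and
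the path outside $I^\circ$. Let $\mathbf E$ denote integration over the
tree, over $\omega$, and over $\lambda\in(0,\infty)$ with respect to the
Lebesgue measure.

Consider a family of intervals of the tree for which membership is
determined in this way, and whose interiors are disjoint for every
$(\omega,\lambda)$. By Lemma~\ref{lpsi}(a), such a family satisfies
$\mathbf E\sum\Psi_I\le4\,\E D_{I_0}$. Let $\Sigma_n$ be
$\mathbf E\sum\Psi_I$, taken over the active intervals of generations
$3,\dots,n$. It is finite, since each generation is a disjoint family.
The children of these intervals are either counted in $\Sigma_n$, or
are final, or belong to generation $n+1$. The children of the last two
kinds form a disjoint family. By Lemma~\ref{lpsi}(d),
$\Sigma_n\le0.95(\Sigma_n+4\,\E D_{I_0})$, and so
$\Sigma_n\le76\,\E D_{I_0}$ for all $n$. Now use parts (b) and (c) for
these generations, and parts (a) and (c) for generations $0,1,2$. We get
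\begin{equation}\label{hardy}
\mathbf E\sum_{I~{\rm active}}\frac\chi{|\omega(c_I)|}\le
C\big(\E D_{I_0}+t^{-1/2}\,\E F\big).
\end{equation}

For $\delta>0$, let $N_I=\int_{I\cap[t/3,2t/3]}g(\delta,\omega(s))\,ds$.
By (\ref{hid}) and the triangle inequality,
\[
\int_0^u\frac{g(s,z)\,g(u-s,z')}{g(u,z-z')}\,ds
=\frac{h_{|z|+|z'|}(u)}{(2\pi)^2|z||z'|\,g(u,z-z')}
\le\frac1{2\pi}\Big(\frac1{|z|}+\frac1{|z'|}\Big).
\]
Since $1/|z|$ is superharmonic, it follows that, for $I=[a,b]$,
\begin{equation}\label{mass}
\E(N_I\,|\,\G_I)\le\frac1{2\pi}
\Big(\frac1{|\omega(a)|}+\frac1{|\omega(b)|}\Big).
\end{equation}

Fix $s$. Along the intervals of the tree that shrink to $s$, the
martingale $p_I$ converges to $\chi$. Hence, almost surely on
$\{\chi=1\}$, the point $s$ lies in a final interval. Therefore
\[
\E(FN_{I_0})=\mathbf E(\chi N_{I_0})\le\mathbf E\sum_{I~{\rm final}}N_I.
\]
A final interval is shorter than $t/3$. If it meets $[t/3,2t/3]$, then
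both its endpoints are cut points of active intervals. Each cut point
is an endpoint of at most two final intervals. Apply (\ref{mass}), and
then the inequality $1\le\eta^{-1}\E(\chi\,|\,\G_I)$, which holds for
final $I$. This gives
\[
\E(FN_{I_0})\le\frac1{\pi\eta}\,
\mathbf E\sum_{I~{\rm active}}\frac\chi{|\omega(c_I)|}.
\]
As $\delta\downarrow0$, the left-hand side tends to the left-hand side
of (\ref{core}). So (\ref{core}) follows from (\ref{hardy}). \qed
\\

\noindent{\it Proof of Lemma~\ref{ltrace}.} By time reversal, it is
enough to bound the integral over $(0,t/2]$. For $u_0<t$, let
$u_j=2^{-j}u_0$ and $J_j=[u_{j+1},u_j]$, $j\ge0$, and put $u_{-1}=t$.
The middle thirds $[\frac23u_j,\frac56u_j]$ of these intervals,
taken for the four values $u_0=\frac35(\frac45)^it$, $i=0,1,2,3$, cover
$(0,t/2]$. So it suffices to fix $u_0$ and $n$, to take a measurable
function $q$ with $|q|\le1$ that is supported in the middle thirds of
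$J_0,\dots,J_{n-1}$, and to prove that
\begin{equation}\label{last}
\Big|\int q(s)k(s)(\E_sF-\E F)\,ds\Big|\le C\,\E D_{I_0}.
\end{equation}

Let $X_j=\omega(u_j)$. For $s\in J_j$, let $k_j(s)$ be the conditional
density of $\omega(s)$ at the origin given $X_j$ and $X_{j+1}$. Then
$k(s)=\E k_j(s)$. Applying Lemma~\ref{lcore} on $J_j$, conditionally on
$\G_{J_j}$, we get
\[
\int_{J_j}|q(s)|\,\big|k(s)\E_sF-\E(k_j(s)F)\big|\,ds\le C\,\E D_{J_j}.
\]
Summing over $j$, we reduce (\ref{last}) to the bound
$|{\rm Cov}(F,\mathcal N)|\le C\,\E D_{I_0}$, where
$\mathcal N=\sum_j\int_{J_j}q(s)k_j(s)\,ds$.

Let $F_i$ and $\mathcal N_i$ be the conditional expectations of $F$ and
$\mathcal N$ given $X_0,\dots,X_i$. Then
\begin{equation}\label{cov}
{\rm Cov}(F,\mathcal N)=\sum_{i=0}^n
\E\,{\rm Cov}(F_i,\mathcal N_i\,|\,X_0,\dots,X_{i-1}).
\end{equation}
Given $X_0,\dots,X_{i-1}$, the vector $X_i$ is Gaussian with the
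covariance matrix $\varsigma^2{\rm Id}$, where $\varsigma^2\le u_i$. As
a function of $X_i$, the variable $\mathcal N_i$ is a sum of a constant
and two terms, $\phi_1$ and $\phi_2$. The first one is
$\phi_1=\int_{J_{i-1}}qk_{i-1}$ (it is absent for $i=0$), and
$|\phi_1|\le Cu_i^{-1/2}$. The second one is
\[
\phi_2(z)=\int_0^{5u_i/6}q(s)\,
g\Big(\frac{s(u_i-s)}{u_i},\;x+\frac s{u_i}(z-x)\Big)\,ds.
\]
The first argument of $g$ lies in $[s/6,s]$. With $a=|x|$ and
$b=|z-x|/u_i$, we therefore have
\[
|\nabla\phi_2(z)|\le\frac C{u_i}\int_0^\infty
\frac{a+bs}{s^{3/2}}\,e^{-(a-bs)^2/2s}\,ds\le\frac C{u_i},
\]
as is seen by taking $(a-bs)/\sqrt s$ as the new variable.

We use two standard inequalities for this Gaussian measure:
\[
|{\rm Cov}(F_i,\phi_1)|\le2\varsigma\,\|\phi_1\|_\infty\,\E|\nabla F_i|,
~~~~
|{\rm Cov}(F_i,\phi_2)|\le\varsigma^2\|\nabla\phi_2\|_\infty\,\E|\nabla F_i|.
\]
The first follows from the rotation argument used for (\ref{cheeger}).
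The second follows from the Gaussian covariance identity
${\rm Cov}(F_i,\phi_2)=\varsigma^2\int_0^1
\E\langle\nabla F_i(X),\nabla\phi_2(X^r)\rangle\,dr$, in which $X$ and
$X^r$ are copies of $X_i$ with correlation $r$. Thus the $i$-th term of
(\ref{cov}) is at most $C\,\E|\nabla F_i|$ in absolute value.

A change of $X_i$ shifts the path by a multiple of the tent function
$\tau_i$, which is supported in $[0,u_{i-1}]$ and equals one at $u_i$.
Hence $\E|\nabla F_i|\le\E\sum_j\tau_i(t_j)|\nabla_jf|$. Finally,
$\sum_i\tau_i\le3$, because $\tau_i(s)=s/u_i$ for $s\le u_i$. This
proves (\ref{last}), and completes the proofs of Lemma~\ref{ltrace} and
Theorem~\ref{tmain}. \qed

\end{document}
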